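\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dof}{DOF}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Certification of Hyperentangled Photon Pairs at the Hashing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Bell test that certifies the entanglement of a \emph{noisy}
hyperentangled photon pair at the hashing rate, using untrusted analyzers that
never communicate.  Each photon carries $n$ qubits and is measured once, in a
graph-state basis.  For any list $\cE$ of bit- and phase-flip errors, the test
accepts with certainty every Bell state whose error is in $\cE$, while local
models pass with probability at most $|\cE|\,2^{-n+O(n^{2/3})}$.  Degrees of
freedom whose errors have entropy $H$ therefore certify $1-H$ ebits each for
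large $n$.  Finally, we show that for almost every list no Bell test has a
better exponent.
\end{abstract}

\maketitle

Teleportation, dense coding and entanglement-based
cryptography~\cite{applications} all consume entanglement at definite rates,
so a source is judged by how much of it each emission delivers.  A photon pair
can deliver many ebits if it is entangled in several degrees of freedom
(\dof{}) at once, or hyperentangled~\cite{kwiat}.  Barreiro \emph{et
al.}~\cite{barreiro} produced such pairs in polarization, spatial mode and
energy-time, and verified them by violating a Clauser-Horne-Shimony-Holt
(CHSH) inequality~\cite{chsh} in each \dof{}.  Separate violations cannot be
added up unless the analyzers are trusted, since one entangled qubit pair
could produce them all in turn.  With trusted devices and classical
communication the standard benchmark is the hashing rate: qubit pairs whose
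errors have Shannon entropy $H$ yield $1-H$ ebits each~\cite{bdsw}.

Many Bell tests address $n$ qubit pairs jointly.  They include parallel
self-tests~\cite{selftest}, the Khot-Vishnoi game with its near-maximal
violation~\cite{brsw}, and games built on the Pauli
group~\cite{bankston,doily}.  Their guarantees concern ideal states or depend
on the fidelity of the \emph{whole} state, which is exponentially small when
every \dof{} has a fixed amount of noise.  Such noise can be tolerated if the
pairs are emitted and tested one after another~\cite{bancal}.  For a single
round, Arnon-Friedman and Yuen~\cite{yuen} showed that parallel CHSH tests
certify an amount of entanglement proportional to $n$; their constants are
very small, and they asked how far these can be improved.  The local bound of
parallel CHSH is now known to fall by only $0.31$ bit per pair, even when no
errors are allowed~\cite{ambainis}.  In this work, we show that one round with
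untrusted analyzers reaches the full hashing rate.  Consider the $4^n$ Bell
states
\begin{equation}
|\Phi_e\rangle=(I\otimes X^uZ^v)
\underbrace{|\Phi^+\rangle\otimes\cdots\otimes|\Phi^+\rangle}_{n\text{ qubit \dof{}s}}\,.
\end{equation}
Here $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and the error $e=(u,v)$
consists of two $n$-bit strings marking the bit flips and phase flips on the
second photon; a \dof{} with $2^j$ levels counts as $j$ qubits.  We prove that
\emph{for every $n\ge8000$ and every list $\cE$ of errors there is a Bell test
whose passing probabilities satisfy}
\begin{align}
P(\rho)&\ge\sum_{e\in\cE}\langle\Phi_e|\rho|\Phi_e\rangle,\label{eq:quantum}\\
P_\text{local}&\le\omega\equiv|\cE|\,2^{-n+20n^{2/3}},\label{eq:local}
\end{align}
\emph{for every state $\rho$ measured with the prescribed analyzers, and for
every local hidden variable model.}

These bounds quantify entanglement directly (logarithms are to base 2).
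Suppose that an unknown state $\rho$, with unknown analyzers, passes with
probability $\kappa$.  Separable states pass with probability at most
$\omega$, and relative entropy cannot increase under measurement.  Hence the
relative entropy of entanglement $E_R$ and the entanglement of formation
$E_F$~\cite{vedral} obey
\begin{equation}
E_F(\rho)\ge E_R(\rho)\ge\kappa\log(1/\omega)-1.\label{eq:ent}
\end{equation}
The same bound holds for the entanglement cost~\cite{cost}.  It also holds for
the statistical strength of the test, defined as the relative entropy between
its statistics and the nearest local model~\cite{strength}.  Furthermore, a
pure state of Schmidt rank $D$ is at most $D$ times the separable state
obtained by dephasing it in its Schmidt basis.  The Schmidt number of $\rho$
is therefore at least $\kappa/\omega$.

The test is as follows.  Vectors and matrices have entries in the field
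$\F=\{0,1\}$.  An analyzer setting is a graph on the $n$ \dof{}s, i.e., a
symmetric matrix $M$ with zero diagonal.  Its outcomes are the $2^n$ quadratic
forms $q(z)=\sum_{i<j}M_{ij}z_iz_j+\sum_i\lambda_iz_i$, each of which
satisfies
\begin{equation}
q(z+w)=q(z)+q(w)+z\cdot Mw.\label{eq:polar}
\end{equation}
The prescribed analyzer measures in the basis
$|q\rangle=2^{-n/2}\sum_z(-1)^{q(z)}|z\rangle$.  It applies a controlled-phase
gate along each edge and reads every \dof{} in the $X$ basis; gates between
\dof{}s of one photon need only linear optics~\cite{cerf}.  Put $\nu=n^{1/3}$
and $t=\lceil18\nu^2\rceil$.  A referee draws a uniformly random subspace
$K\subset\F^n$ of dimension $k=n-t$ and keeps it \emph{secret}.  The first
analyzer receives a uniformly random graph $M$.  The second receives a graph
$M'$, uniformly random subject to $M'w=Mw$ for all $w\in K$.  The outcomes $q$
and $q'$ pass if, for some $(u,v)\in\cE$,
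\begin{equation}
q(w)+q'(w)=v\cdot w+u\cdot Mw\quad\text{for all }w\in K.\label{eq:pass}
\end{equation}
This is a variant of Bankston's Pauli agreement game~\cite{bankston}, with the
parity checks of hashing~\cite{bdsw} left to the referee.  The use of a nearly
complete overlap between the two settings follows classical agreement
tests~\cite{grassmann}.

To obtain Eq.~(\ref{eq:quantum}), let $P_w=X^wZ^{Mw}$.  By
Eq.~(\ref{eq:polar}), $P_w|q\rangle=(-1)^{q(w)}|q\rangle$, so for $w\in K$
both analyzers measure the same observable $P_w$.  It is a real orthogonal
matrix, so $P_w\otimes P_w$ fixes $|\Phi_0\rangle$.  It commutes with
$X^uZ^v$ up to the sign $(-1)^{v\cdot w+u\cdot Mw}$.  Thus $|\Phi_e\rangle$
satisfies Eq.~(\ref{eq:pass}) with certainty.  For every pair of settings, the
projector onto passing outcomes therefore dominates
$\sum_{e\in\cE}|\Phi_e\rangle\langle\Phi_e|$.

For Eq.~(\ref{eq:local}) it suffices to treat deterministic models, in which
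each analyzer follows a rule $M\mapsto q_M$.  For a subspace $S$, write $M|_S$
for the values $Mw$ with $w\in S$.  Given $K$ and $M|_K$, the two settings are
independent and identically distributed, and the right side of
Eq.~(\ref{eq:pass}) is fixed for each error.  By the Cauchy-Schwarz
inequality, Eq.~(\ref{eq:pass}) then holds for a given error with probability
at most the geometric mean, over the two rules, of
\begin{equation}
C=\Pr[\,q_M=q_{M'}\text{ on }K\,].
\end{equation}
Summing over $\cE$, we need only show that $C\le2^{-n+20\nu^2}$ for every
rule.  The proof consists of three stages.  First we show that one bit $q_M(w)$
is hard to guess from $w$ and $Mw$, even within a very sparse set of graphs.
Next we allow the guess to use all of $M|_K$.  Last, we accumulate the bits
one at a time.

The first stage concerns graphs on $N=t+1$ vertices; let $d=2^N$.  We claim
that for every rule and every function $f(M)$ with values in $[0,1]$,
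\begin{equation}
\E\,\Bigl|\E\bigl[f(M)(-1)^{q_M(w)}\,\big|\,w,Mw\bigr]\Bigr|
\le\delta\,\E f+\tau,\label{eq:onebit}
\end{equation}
where $M$ and $w\ne0$ are uniform and independent, and
\begin{equation}
\delta=2^{1-N/30},\qquad\tau=2^{N+1-N^2/900}.
\end{equation}
For any function $g(w,x)$ with values in $[-1,1]$, set
\begin{equation}
\Gamma(q)=\frac1d\sum_w g(w,Mw)(-1)^{q(w)},
\end{equation}
where $M$ is the graph of $q$.  We will derive Eq.~(\ref{eq:onebit}) from the
following estimate, in which $q$ is a uniformly random quadratic form and
$m\ge4$ is even:
\begin{equation}
\E\,\Gamma^m\le2^{m^2}d^{-m/10}.\label{eq:moment}
\end{equation}

To prove Eq.~(\ref{eq:moment}), write $\E\,\Gamma^m=d^{-m}\sum_W\gamma(W)$.
Here $W$ runs over $N\times m$ matrices with columns $w_i$, and $\gamma(W)$ is
the mean of $\prod_ig(w_i,Mw_i)(-1)^{q(w_i)}$, so $|\gamma|\le1$.  Expand
$g(w,x)=\sum_y\hat g_w(y)(-1)^{y\cdot x}$.  By Parseval's identity,
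$|\hat g_w(y)|$ is at most $1$, and its mean over $y$ is at most $d^{-1/2}$.
The exponent $q(w)+y\cdot Mw$ is linear in the independent bits $M_{ij}$ and
$\lambda_i$, with coefficients given by the entries of $ww^\tp+wy^\tp+yw^\tp$.
Hence $\gamma(W)=\sum_Y\prod_i\hat g_{w_i}(y_i)$, summed over the matrices
$Y=(y_1,\ldots,y_m)$ that satisfy
\begin{equation}
WW^\tp+WY^\tp+YW^\tp=0.\label{eq:constraint}
\end{equation}
Suppose that $W$ has rank $a=m-c$.  Moving its first maximal independent set
of columns to the front gives $W=W_0(I\,|\,T)$, with $T$ of size $a\times c$.
Group the matrices $W$ into classes according to the positions of these
columns and the matrix $T$.  A class has at most $d^a$ members, so it
contributes at most $d^{-c}$ to $\E\,\Gamma^m$.  This is small enough when
$c\ge m/10$.

When $c<m/10$, split $Y=(Y_0\,|\,Y_1)$ in the same way and put
$U=Y_0+Y_1T^\tp$.  Equation~(\ref{eq:constraint}) becomes
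\begin{equation}
W_0(I+TT^\tp)W_0^\tp+W_0U^\tp+UW_0^\tp=0.
\end{equation}
Since $W_0$ has independent columns, every row vector that annihilates $W_0$
also annihilates $U$.  Thus $U=W_0A$ for an $a\times a$ matrix $A$, and
\begin{equation}
A+A^\tp=I+TT^\tp.\label{eq:A}
\end{equation}
There are at most $2^{a(a+1)/2}$ such $A$, and $A+A^\tp$ has rank at least
$a-c\ge4m/5$.  There are $d^c$ choices of $Y_1$, and $A$ and $Y_1$ determine
$Y_0=W_0A+Y_1T^\tp$.  Bounding the last $c$ Fourier coefficients by $1$, we
find that the class contributes at most
\begin{equation}
2^{a(a+1)/2}\max_{A,Y_1}\ \E_{W_0}\prod_{i\le a}|\hat g_{w_i}(y_i)|,
\label{eq:class}
\end{equation}
where $W_0$ is now uniform over \emph{all} $N\times a$ matrices.

To bound this mean, let $\epsilon_i$ be the unit vectors of $\F^a$ and start
from the subspace $R=\{0\}$.  As long as some $i$ has
$A\epsilon_i\notin R+\langle\epsilon_i\rangle$, select that $i$ and adjoin
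$\epsilon_i$ and $A\epsilon_i$ to $R$.  If this stops after $j$ selections,
then $A$ is a diagonal matrix plus a matrix with columns in $R$, and
$\dim R\le2j$.  The diagonal part cancels in $A+A^\tp$~\cite{odd}, whose rank
is therefore at most $4j$.  Hence $j\ge m/5$.  For a selected $i$, the vector
$y_i=W_0A\epsilon_i+\text{const}$ is uniform given $w_i=W_0\epsilon_i$ and all
previously selected pairs $(w,y)$.  Bounding the unselected factors by $1$ and
averaging the others in reverse order, we see that the mean in
Eq.~(\ref{eq:class}) is at most $d^{-j/2}\le d^{-m/10}$.  There are at most
$2^m$ choices of positions, each with $2^{ac}$ matrices $T$.  Since
$m+ac+a(a+1)/2\le m+m(m+1)/2\le m^2$, Eq.~(\ref{eq:moment}) follows.

Now let $g(w,Mw)$ be the sign of the conditional mean in
Eq.~(\ref{eq:onebit}), with $g=0$ at arguments that do not occur.  The left
side of Eq.~(\ref{eq:onebit}) is the mean of $f(M)\Gamma(q_M)d/(d-1)$, and
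$|\Gamma|d/(d-1)\le\min(1,2|\Gamma|)$.  Each graph has $2^N$ quadratic forms.
Taking $m$ to be an even integer nearest to $N/30$, Markov's inequality gives
\begin{equation}
\Pr\bigl[|\Gamma(q_M)|>2^{-N/30}\bigr]\le2^{N+m^2-Nm/15}\le\tau.
\end{equation}
This proves Eq.~(\ref{eq:onebit}).

In the second stage we return to graphs on $n$ vertices.  Put
$r=\lceil\nu/10\rceil$ and $s=r+\lceil\nu\rceil$.  Fix a subspace $V$ of
dimension at most $k-s$ and a function $f(M)$ with values in $[0,1]$.  Draw
$K\supset V$ uniformly, and then $w$ uniformly from $K\setminus V$.  Define
the averages over graphs
\begin{equation}
f_S=\E\bigl[f\,\big|\,M|_S\bigr],\quad
\beta=\E\bigl[f\,(-1)^{q_M(w)}\,\big|\,M|_K\bigr].
\end{equation}
We claim that
\begin{equation}
\E\,\beta^2\le\frac1n\,\E f_K^2+2^{-n}\,\E f.\label{eq:step}
\end{equation}
Clearly $|\beta|\le f_K$.  The difficulty is that the mean square may be
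dominated by rare cases in which $f_K$ is unusually large.  To control them,
draw a uniformly random subspace $B$ of codimension $s$ in $K$ that contains
$V$, independently of $w$.  Call a subspace $S$ \emph{dense} if
$B\subseteq S\subseteq K$, $\dim K/S\le r$, and
\begin{equation}
f_S\ge2^{-r^2-1}f_K.
\end{equation}
The space $K$ itself is dense.  Let $S_0$ be the intersection of all dense
subspaces; it depends on $M$, $K$ and $B$, but not on $w$.  We divide
$\E\,\beta^2$ into three cases.

(i) Suppose that $w\notin S_0$.  Then some dense $S$ misses $w$, and so does
some hyperplane $L$ of $K$ containing $S$.  Therefore
\begin{equation}
\beta^2\le2^{r^2+1}\sum_{(S,L)}1[w\notin L]\,f_S\,|\beta|,
\end{equation}
summed over all $B\subseteq S\subseteq L\subset K$ with $\dim K/L=1$ and
$\dim K/S\le r$.  Each such pair is specified by $r$ linear functionals on
$K/B$, so there are at most $2^{rs}$ of them.  Pick one uniformly.  The joint
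law of the subspaces and $w$ is invariant under linear bijections fixing $V$.
Given $S$, $L$ and $w\notin L$, the vector $w$ is thus uniform outside $L$,
and $K=L+\langle w\rangle$.  We may generate $w$ as a uniform nonzero vector
in a uniformly random complement of $L$, which has dimension $N$.  Given
$M|_L$, the remaining freedom in $M$ is a uniform graph on this complement,
and $M|_K$ reveals only its product with $w$.  By Eq.~(\ref{eq:onebit}), the
conditional mean of $|\beta|$ is at most $\delta f_L+\tau$.  Since $f_S$ is
determined by $M|_L$, and $\E f_Sf_L=\E f_S^2\le\E f_K^2$, this case
contributes at most
\begin{equation}
2^{rs+r^2+1}\bigl(\delta\,\E f_K^2+\tau\,\E f\bigr).\label{eq:case1}
\end{equation}

(ii) Suppose that $w\in S_0$ and $\dim S_0/B<r$.  Given $M$, $K$ and $B$, the
vector $w$ falls in so small a subspace with probability at most
$|S_0|/|K|\le2^{r-s-1}$.  This case contributes at most
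\begin{equation}
2^{r-s-1}\,\E f_K^2.\label{eq:case2}
\end{equation}

(iii) Suppose that $w\in S_0$ and $\dim S_0/B\ge r$.  Then some $J\supseteq B$
of codimension $r$ in $K$ has $J+S_0=K$, so no $S$ with
$J\subseteq S\subsetneq K$ is dense.  Let $\mu(S)=(-1)^i2^{i(i-1)/2}$, where
$i=\dim K/S$, and consider
\begin{equation}
\Delta_J=\sum_{J\subseteq S\subseteq K}\mu(S)f_S.
\end{equation}
For $S'$ of codimension $j$ in $K$, the Gaussian binomial theorem states that
\begin{equation}
\sum_{S'\subseteq S\subseteq K}\mu(S)\,x^{\dim K/S}
=\prod_{l=0}^{j-1}(1-2^lx).\label{eq:gauss}
\end{equation}
Setting $x=-1$ shows that the coefficients of $\Delta_J$ have total modulus at
most $2^{r^2}$.  Hence $\Delta_J\ge f_K/2$ for our $J$.  It follows that
$\beta^2\le4\sum_J\Delta_J^2$, summed over the at most $2^{rs}$ subspaces
$J\supseteq B$ of codimension $r$ in $K$.

Pick one such $J$ uniformly.  Given $J$, the quotient $K/J$ is a uniform
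$r$-dimensional subspace of $\F^n/J$, which has dimension $t+r$.  The Fourier
characters of graphs are labeled by bivectors $\xi\in\wedge^2\F^n$, with
$x\wedge y$ labeling $(-1)^{x\cdot My}$.  Passing from $f$ to $f_S$ keeps
exactly those $\xi$ whose image in $\wedge^2(\F^n/S)$ vanishes.  Let $\bar\xi$
be the image of $\xi$ modulo $J$, and let $\Sigma\subseteq\F^n/J$ be the
smallest subspace with $\bar\xi\in\wedge^2\Sigma$.  If $\xi$ is kept for some
$S\subseteq K$, then $\bar\xi=\sum_{i\le r}x_i\wedge y_i$ with $x_i$ a basis
of $K/J$, so $\dim\Sigma\le2r$.  Moreover, whether $\xi$ is kept depends only
on $(S/J)\cap\Sigma$.  As a function of $S$, the indicator of this event is
thus a linear combination of the functions $1[S'\subseteq S]$, with
$S'/J\subseteq(K/J)\cap\Sigma$.  By Eq.~(\ref{eq:gauss}) at $x=1$, each of
these cancels in $\Delta_J$ unless $S'=K$.  So $\xi$ appears in $\Delta_J$
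only if $\dim\Sigma\le2r$ and $K/J\subseteq\Sigma$, which has probability at
most $(2^{2r}/2^{t+r})^r$.  Its coefficient is then multiplied by at most
$2^{r^2}$ in modulus.  Parseval's identity gives
$\E\,\Delta_J^2\le2^{3r^2-rt}\,\E f^2$, so this case contributes at most
\begin{equation}
2^{rs+3r^2+2-rt}\,\E f.\label{eq:case3}
\end{equation}

It remains to insert the parameters.  Since $\nu\ge20$, we have
$r\le0.15\nu$, $s\le1.2\nu$ and $rs+3r^2+2\le0.3\nu^2$.  Also $rt\ge1.8n$,
$\delta\le2^{1-0.6\nu^2}$ and $\tau\le2^{-N^2/1200}\le2^{-5n}$.  In the sum of
Eqs.~(\ref{eq:case1}), (\ref{eq:case2}) and (\ref{eq:case3}), the coefficient
of $\E f_K^2$ is at most $2^{1-0.3\nu^2}+2^{-\nu-1}\le2^{-\nu}\le1/n$.  The
coefficient of $\E f$ is at most
$2^{0.3\nu^2}(2^{-5n}+2^{-1.8n})\le2^{-n}$.  This proves Eq.~(\ref{eq:step}).

For the third stage, let $C_j$ be the probability that $q_M$ and $q_{M'}$
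agree on a uniformly random $j$-dimensional subspace $V$ of $K$.  Then $C_0=1$
and $C\le C_j$.  By Eq.~(\ref{eq:polar}), $q_M+q_{M'}$ is linear on $K$, so
agreement on $V+\langle w\rangle$ means agreement on $V$ and at $w$.  For each
function $b$ on $V$, let $f^b(M)$ be the indicator that $q_M=b$ on $V$, and
let $\beta^b$ be the corresponding signed average.  Since $M$ and $M'$ are
independent given $M|_K$,
\begin{equation}
C_j=\E\sum_b(f^b_K)^2,\quad
C_{j+1}=\frac12\,C_j+\frac12\,\E\sum_b(\beta^b)^2.
\end{equation}
Because $\sum_bf^b=1$, Eq.~(\ref{eq:step}) gives
\begin{equation}
C_{j+1}\le\frac12\Bigl(1+\frac1n\Bigr)C_j+2^{-n-1}
\end{equation}
for $j\le k-s$.  Iterating, and using $(1+1/n)^n<3$, we obtain
$C\le C_{k-s}\le5\cdot2^{-(k-s)}$.  Since $k-s\ge n-19\nu^2$, this is at most
$2^{-n+20\nu^2}$, and Eq.~(\ref{eq:local}) is proved.

\begin{table}[b]
\caption{Asymptotic statistical strength, in bits per \dof{}, for depolarized
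  Bell states of fidelity $F$.  The first row is the relative entropy between
  the CHSH winning probabilities $\frac12+(4F-1)/(6\sqrt2)$ and $\frac34$.
  The second row is a lower bound for the present test, and also counts
  certified ebits.  No Bell test exceeds the third row.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$F$ & 1 & 0.99 & 0.95 & 0.90 & 0.85\\\hline
CHSH in each \dof{} & 0.046 & 0.042 & 0.027 & 0.013 & 0.004\\
This work, $1-H$ & 1 & 0.903 & 0.634 & 0.373 & 0.152\\
Ceiling, $1-h(F)$ & 1 & 0.919 & 0.714 & 0.531 & 0.390
\end{tabular}
\end{ruledtabular}
\label{table:rates}
\end{table}

We can now apply the test to a noisy source.  Suppose that the \dof{}s are
independent copies of any two-qubit state whose four Bell-state populations
have entropy $H$.  Take $\cE$ to be the typical errors, so that
$|\cE|=2^{nH+o(n)}$ and $\kappa\to1$.  Equation~(\ref{eq:ent}) then certifies
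\begin{equation}
n(1-H)-o(n)\ \text{ebits}.\label{eq:rate}
\end{equation}
Independence is used only to show that this source passes; the certificate
does not assume it.  At fidelity $F$ with $\Phi^+$, the worst case is
depolarizing noise, with $H=h(F)+(1-F)\log3$, where $h$ is the binary entropy.
Table~\ref{table:rates} lists the resulting rates.  It includes $F=0.99$ and
$0.95$, the values reported in Ref.~\cite{barreiro} for polarization and
spatial mode.  Statistical strength never exceeds $E_R$, which is at most
$1-h(F)$ per \dof{} for Bell-diagonal states with $F\ge1/2$~\cite{vedral}.
For depolarizing noise our rate is therefore within $(1-F)\log3$ of the best
possible.

The test also tolerates arbitrary correlations between the \dof{}s.  Suppose
only that their mean fidelity is $F>1/2$, and let $\cE$ contain all errors
affecting at most $\lceil(1-F)n\rceil$ of them.  Markov's inequality gives
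$\kappa\ge1/(n+1)$.  The certified Schmidt number $\kappa/\omega$ is then at
least $2^{n(1-H)-o(n)}$, with the depolarizing value of $H$.  Counting a
missed photon as a failure leaves Eq.~(\ref{eq:local}) intact and multiplies
$\kappa$ by the pair detection efficiency.  This exponent thus survives any
constant loss, without a fair-sampling assumption.

For generic noise the factor $|\cE|$ in Eq.~(\ref{eq:local}) is unavoidable.
Draw $\ell\le2^n$ errors independently and uniformly, and let $\rho$ be the
equal mixture of their Bell states.  We use the rank-one case of a theorem of
Liu~\cite{liu}: for a large constant $c_0$, a sample of $c_02^nn^6$ uniformly
random Pauli operators satisfies
\begin{equation}
\sum|\langle\chi|X^uZ^v|\phi\rangle|^2\le4c_0n^6
\end{equation}
for all unit vectors $\phi$ and $\chi$, except with probability exponentially
small in $c_0$.  The bound also holds for our shorter sample, so $\rho$ has
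overlap at most $4c_0n^6/(\ell2^n)$ with every product state.  The passing
operator $\Pi$ of \emph{any} Bell test is a positive combination of rank-one
product projectors.  If $\rho$ passes with probability $\kappa$, it follows
that $\kappa\le4c_0n^6\,\text{Tr}\,\Pi/(\ell2^n)$.  The completely mixed
state, which is local, then passes with probability
\begin{equation}
\frac{\text{Tr}\,\Pi}{4^n}\ge\frac{\kappa\,\ell\,2^{-n}}{4c_0n^6}.
\end{equation}
Thus, for almost every list, no Bell test that accepts $\rho$ with constant
probability improves on the exponent of Eq.~(\ref{eq:local}) by more than
$O(n^{2/3})$.

We have shown that a single round of stabilizer measurements certifies noisy
hyperentanglement at the hashing rate, with no trust in the analyzers and no
communication between them.  To our knowledge, this rate had not been reached
by any one-round Bell test in the presence of both bit and phase flips.  The
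result is asymptotic.  With our unoptimized constants Eq.~(\ref{eq:local}) is
informative only for $n>8000$, so it does not strengthen the analysis of
existing three-\dof{} data, although it applies equally when each party's
qubits are spread over many particles.  We have also assumed ideal gates in
the prescribed analyzers, and checking Eq.~(\ref{eq:pass}) is a syndrome
decoding problem for which we give no efficient method.  Finally, the exact
optimal rate for depolarizing noise, which lies between the last two rows of
Table~\ref{table:rates}, remains open.

\end{document}
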